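\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Phaseless inverse scattering for discrete Schr\"odinger operators on the hexagonal lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study inverse scattering on the hexagonal lattice when only the modulus of the scattering amplitude is known. A finitely supported real potential is determined up to translation by one such modulus per energy, if the incoming and outgoing momenta move along straight lines of irrational slope and are not related by a lattice symmetry. For potentials with at most $N$ nonzero values, almost every choice of $2N+1$ energies suffices. We also show that the modulus on any open piece of the energy shell determines every super-exponentially decaying real potential up to translation.
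\end{abstract}

\medskip\noindent{\it Mathematics Subject Classification:} 81U40, 47B39, 39A12

\section{Introduction}

For Schr\"odinger operators on $\R^3$, Faddeev \cite{Fa} showed that the scattering amplitude at high energies determines the potential. An experiment, however, measures the differential cross section, which is the squared modulus of the amplitude. The problem of working without the phase is discussed in Chapter X of Chadan and Sabatier \cite{CS}, including the classical idea of recovering the phase from unitarity. Uniqueness theorems have been obtained from intensities measured at a finite distance (Klibanov \cite{Kl}, Novikov \cite{N1}), and from cross sections measured in the presence of known additional scatterers (Novikov \cite{N2}).

On lattices, Isozaki and Korotyaev \cite{IK} reconstructed a finitely supported potential on $\Z^n$ from the amplitude at all energies, and Ando \cite{An} did so on the hexagonal lattice. The full S-matrix at one energy was later shown to suffice, by Isozaki and Morioka \cite{IM} on the square lattice and by Ando, Isozaki and Morioka \cite{AIM} on the hexagonal one. See also Bl{\aa}sten, Exner, Isozaki, Lassas and Lu \cite{BEILL}. These results use the phase and all pairs of directions. Novikov and Sharma \cite{NS} began the study of phaseless problems on $\Z^n$ by recovering the amplitude from the intensity of the total wave.

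The purpose of this paper is to show that, for the uniqueness in Ando's theorem, one pair of momenta at each energy is enough, and that the phase is needed only to fix the position of the potential. We first describe the setting. Put $\ell(x)=x_1+x_2+x_3$. We realize the hexagonal lattice as
\[
V=\{x\in\Z^3;\ \ell(x)\in\{0,1\}\},
\]
two vertices being adjacent when they differ by one of the unit vectors $\e_1,\e_2,\e_3$. The orthogonal projection of $V$ to the plane $\ell=0$ is the regular honeycomb. Let $H_0$ be the adjacency operator on $l^2(V)$, let $q$ be a real potential, and put $H=H_0+q$, $R(\lambda)=(H-\lambda)^{-1}$. We always assume that $q$ \emph{decays super-exponentially}, that is, $q(x)=O(e^{-\gamma|x|})$ for every $\gamma>0$.

The spectrum of $H_0$ is $[-3,3]$, with thresholds $\T=\{0,\pm1,\pm3\}$. We put
\[
C_\lambda=\{z\in(\C^*)^3;\ z_1+z_2+z_3=z_1^{-1}+z_2^{-1}+z_3^{-1}=\lambda\},
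\]
\[
\M_\lambda=\{z\in C_\lambda;\ |z_1|=|z_2|=|z_3|=1\}.
\]
For $z\in C_\lambda$, the function $\psi_z(x)=z^x=z_1^{x_1}z_2^{x_2}z_3^{x_3}$ solves $H_0\psi_z=\lambda\psi_z$. Its momentum $\xi=(\xi_1,\xi_2)$ is given by $e^{i\xi_j}=z_j/z_3$. Vectors are multiplied and divided componentwise, and $\langle u,v\rangle=\sum_xu(x)v(x)$ is the bilinear pairing. The scattering amplitude is
\begin{equation}\label{amp}
a(\lambda;z,z')=\langle\psi_{1/z},(q-qR(\lambda+i0)q)\psi_{z'}\rangle,\qquad z,z'\in\M_\lambda .
\end{equation}
Up to a factor independent of $q$, this is the kernel of the operator $A(\lambda)$ of \cite{An}. It is defined for $\lambda$ outside a discrete subset of $(-3,3)\setminus\T$ (see Section 3), and an equality between amplitudes presupposes that both are defined.

We extend potentials by zero to $\Z^3$, and call $q_1$ a \emph{translate} of $q_2$ if $q_1=q_2(\cdot-m)$ for some $m\in\Z^3$. This is a Euclidean translation in the plane of the honeycomb, and $\ell(m)=0$ unless the potential lives on one sublattice. Translates have the same $|a|$.

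Let $I\subset(-3,3)\setminus\T$ be an open interval. We call a real-analytic curve $z(\lambda)\in\M_\lambda$, $\lambda\in I$, an \emph{irrational segment} if its momentum stays on a straight line $\nu_1\xi_1+\nu_2\xi_2=\text{const}$, where $\nu_1,\nu_2\in\R$ are linearly independent over $\Q$. The twelve \emph{point symmetries} are the permutations of $(z_1,z_2,z_3)$, possibly followed by $z\mapsto1/z$. We write $a_j$ for the amplitude of $q_j$, and can now state the main theorem.

\begin{theorem}\label{thm1}
Let $z(\lambda)$, $z'(\lambda)$, $\lambda\in I$, be irrational segments such that $z'\not\equiv\rho z$ for every point symmetry $\rho$. Let $q_1,q_2$ be real and finitely supported. If
\begin{equation}\label{data}
|a_1(\lambda;z(\lambda),z'(\lambda))|=|a_2(\lambda;z(\lambda),z'(\lambda))|
\end{equation}
on a set of energies with an accumulation point in $I$, then $q_1$ is a translate of $q_2$.
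\end{theorem}

\begin{cor}\label{cor1}
Fix such segments and $N\ge1$. Almost every $(\lambda_1,\dots,\lambda_{2N+1})\in I^{2N+1}$ has the following property: any two real potentials which are nonzero at no more than $N$ vertices each, and satisfy \eqref{data} at $\lambda_1,\dots,\lambda_{2N+1}$, are translates of each other.
\end{cor}

No bound on the positions of these vertices or on the values of the potentials is required. We deduce Theorem \ref{thm1} from the next result, which allows infinite supports and has no smallness, sign or genericity assumption.

\begin{theorem}\label{thm2}
Let $q_1,q_2$ be real and decay super-exponentially. If $|a_1|=|a_2|$ on a nonempty open subset of the energy shell $\{(\lambda,z,z');\ \lambda\in(-3,3)\setminus\T,\ z,z'\in\M_\lambda\}$, then $q_1$ is a translate of $q_2$.
\end{theorem}

In the tight binding model of graphene, Corollary \ref{cor1} says that $2N+1$ values of the cross section identify the relative positions and the strengths of $N$ impurities. Our results concern uniqueness only, and we do not give a reconstruction algorithm. Some restriction on the segments is necessary: Theorem \ref{thm1} is false for seven of the twelve excluded relations $z'=\rho z$. We have not been able to decide the other five, or the case of rational slopes.

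Section 2 collects properties of the Fermi curves $C_\lambda$ and of the free Green function. In Section 3 we deform the amplitude by adding a multiple of the spectral density to the Green function. Section 4 treats large complex energies, following the idea of the complex Born approximation in \cite{IK,An}. In Section 5 we show, by means of the logarithmic singularity at a threshold and of a bound state, that $a_1/a_2$ has the form $g(z')/g(z)$. The theorems are proved in Section 6, and Section 7 gives the counterexamples. Two lemmas are proved in the Appendices.

\section{The free operator on the hexagonal lattice}

\subsection{Preliminaries}

We put $|x|=|x_1|+|x_2|+|x_3|$. For a function $y$ on $\Z^d$, let $\hat y(z)=\sum_xy(x)z^x$. Then $y$ decays super-exponentially if and only if $\hat y$ is holomorphic on $(\C^*)^d$.

Let $\alpha(w)=w_1+w_2+w_3$ and $\alpha^*(w)=\alpha(1/w)$, and consider the projective cubic
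\[
E_\lambda:\quad (w_1+w_2+w_3)(w_1w_2+w_2w_3+w_3w_1)=\lambda^2w_1w_2w_3 .
\]
It has six points with $w_1w_2w_3=0$, which we call \emph{punctures}: the permutations of $(1:-1:0)$ and $(0:0:1)$. They are smooth points, and the critical values of $\alpha\alpha^*$ on $(\C^*)^3$ are $0,1,9$. Hence $E_\lambda$ is smooth for $\lambda\in\C\setminus\T$. The map $w\mapsto z=\lambda w/\alpha(w)$ identifies $E_\lambda$ minus the punctures with $C_\lambda$. In particular, the curves $C_\lambda$ are connected and form a topologically locally trivial family over $\C\setminus\T$.

We define $\omega=\omega_\lambda$ by $d\xi_1\wedge d\xi_2=8\pi^2d\lambda\wedge\omega$, where $\lambda^2=\alpha\alpha^*$. It is a holomorphic differential without zeros on $E_\lambda$, and it is real in the coordinates $w$ when $\lambda$ is real. We orient $\M_\lambda$ so that $\omega>0$.

\subsection{The Green function}

Diagonalizing $H_0$ by Fourier series, we find that $(H_0-\lambda)^{-1}$ has the kernel $G(x-y;\lambda)$, $x,y\in V$, where
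\begin{equation}\label{green}
G(x;\lambda)=\int_{-3}^3\frac{P_0(x;\mu)}{\mu-\lambda}\,d\mu,\qquad P_0(x;\mu)=\int_{\M_\mu}z^x\omega .
\end{equation}
Since the kernel depends only on $x-y$, a translation of $q$ by $m$ multiplies $a$ by $(z'/z)^m$.

Conjugation by $(-1)^{\ell(x)}$ changes the sign of $H_0$. Therefore the amplitude of $-q$ at $(-\lambda,-z,-z')$ equals $-\overline{a(\lambda;z',z)}$, and it is enough to prove our results for data at positive energies. From now on, $J$ is the one of the intervals $(0,1)$, $(1,3)$ over which the data are given.

Let $\Lambda\subset\C\setminus\T$ be a simply connected domain formed by the upper half plane and thin neighborhoods of $J$, $(3,\infty)$ and $(-\infty,-3)$. The cycle $\M_\lambda$, $\lambda\in J$, extends to a continuous family of homology classes $\delta_\lambda$ on $C_\lambda$, $\lambda\in\Lambda$. We put
\[
P(x;\lambda)=\int_{\delta_\lambda}z^x\omega .
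\]
This continues $P_0$ from $J$ to $\Lambda$. By deforming the contour in \eqref{green}, we also continue $G$ from the upper half plane to $\Lambda$. Thus on $J$ the kernels of $(H_0-\lambda-i0)^{-1}$ and $(H_0-\lambda+i0)^{-1}$ are $G$ and $G-2\pi iP$. Both $G$ and $P$ are \emph{of exponential type}, by which we mean bounded by $C^{1+|x|}$, locally uniformly in the parameters.

Put $r=\lambda$, $c=-2$ if $J=(0,1)$, and $r=\sqrt{3-\lambda}$, $c=2$ if $J=(1,3)$. The following lemma is proved in Appendix A.

\begin{lemma}\label{threshold}
There is a disc $|r|<r_0$ with the following properties.
\begin{enumerate}
\item For $0<r<r_0$, a component of $\M_\lambda$ has a real-analytic parametrization $z(r,\theta)$, $\theta\in\R/2\pi\Z$, which extends holomorphically in $r$ to the disc, with values in $(\C^*)^3$.
\item $P$ extends holomorphically to the disc and is of exponential type there. At $r=0$ it is independent of $x$.
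\item For $0<r<r_0$ we have $G=G^\flat+(c\log r+i\pi)P$, where $G^\flat$ is holomorphic and of exponential type in the disc.
\end{enumerate}
\end{lemma}

At infinity we use the regularity and monodromy theorems for periods (Deligne \cite{De}, Chapter II, \S7, and Chapter III). They state that the integral of an algebraic differential over a continuously varying cycle, in an algebraic family of smooth curves, is for large $\lambda$ a finite sum of terms
\begin{equation}\label{nilsson}
\lambda^{p}(\log\lambda)^kh(1/\lambda),\qquad p\in\Q,\quad k\in\Z_{\ge0},\quad h\text{ holomorphic at }0 .
\end{equation}
Now $P$ is such a period. The integral \eqref{green} is holomorphic off $[-3,3]$, including at $\infty$, and its jump across each component of $(-3,3)\setminus\T$ is $2\pi i$ times a period. Hence we have

\begin{lemma}\label{infinity}
Every analytic continuation of $G(x;\cdot)$ or $P(x;\cdot)$ along a path in $\C\setminus\T$ is, for large $\lambda$, a finite sum of terms \eqref{nilsson}.
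\end{lemma}

The next lemma is the division argument familiar from Rellich type theorems (see e.g. Vesalainen \cite{Ve}).

\begin{lemma}\label{division}
Let $\lambda\notin[-3,3]$, let $y$ decay super-exponentially on $V$, and assume that $\hat y=0$ on $C_\lambda$. Then $u=(H_0-\lambda)^{-1}y$ decays super-exponentially. If $\lambda$ and $\hat y$ depend holomorphically on a parameter, the decay is locally uniform in that parameter.
\end{lemma}

\begin{proof}
Write $\hat y=Y_0+Y_1$ and $\hat u=U_0+U_1$ according to the value of $\ell$. On the unit torus,
\[
U_0=\frac{\lambda Y_0+\alpha^*Y_1}{\alpha\alpha^*-\lambda^2},\qquad U_1=\frac{\alpha Y_0+\lambda Y_1}{\alpha\alpha^*-\lambda^2}.
\]
If $\alpha(w)\alpha^*(w)=\lambda^2$, then $0=\hat y(\lambda w/\alpha)=Y_0+(\lambda/\alpha)Y_1$, so both numerators vanish. The denominator has a nonzero differential on its zero set. Hence $U_0,U_1$ are holomorphic on $(\C^*)^3$, jointly with the parameter.
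\end{proof}

\section{A deformation of the scattering amplitude}

Let $v=|q|^{1/2}$ and $v'=v\operatorname{sgn}q$. If $K(x-y)$ is a kernel of exponential type, the matrix $vKv'$ has summable entries, so it is of trace class. We put
\[
D[K]=\det(1+vKv'),\quad T[K]=v'(1+vKv')^{-1}v,\quad a[K](z,z')=\langle\psi_{1/z},T[K]\psi_{z'}\rangle .
\]
The formula for a rank one perturbation of a determinant gives
\begin{equation}\label{det}
D[K]\,a[K](z,z')=\det\bigl(1+v(K+\psi_{z'}\otimes\psi_{1/z})v'\bigr)-D[K].
\end{equation}
For $K=G+tP$, $t\in\C$, we write $D(\lambda,t)$ and $a(\lambda,t;z,z')$. By \eqref{det}, $Da$ is holomorphic on $\X\times\C$, where
\[
\X=\{(\lambda,z,z');\ \lambda\in\Lambda,\ z,z'\in C_\lambda\}.
\]
Since $D(\lambda,0)\to1$ as $\lambda\to i\infty$, the zeros of $D(\cdot,0)$ are discrete. By the resolvent equation, $T[G]=q-qRq$, so $t=0$ gives the amplitude \eqref{amp}. We omit $t$ when it is $0$.

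The kernel of $T$ is symmetric and $q$ is real. Hence, for $\lambda\in J$ and $z,z'\in\M_\lambda$,
\begin{equation}\label{conj}
\overline{a(\lambda;z,z')}=a(\lambda,-2\pi i;z',z),\qquad \overline{D(\lambda,0)}=D(\lambda,-2\pi i).
\end{equation}
From $\partial_tT=-TPT$ and $\partial_t\log D=\operatorname{tr}(TP)$ we obtain
\begin{align}
\partial_ta(\lambda,t;z,z')&=-\int_{\delta_\lambda}a(\lambda,t;z,w)\,a(\lambda,t;w,z')\,\omega(w),\label{riccati}\\
\partial_t\log D(\lambda,t)&=\int_{\delta_\lambda}a(\lambda,t;w,w)\,\omega(w).\label{trace}
\end{align}

The following lemma, proved in Appendix B, is the reason why we need no nondegeneracy assumption on the spectrum of the S-matrix.

\begin{lemma}\label{simple}
If $q\ne0$, there is a real $\lambda_0$ with $|\lambda_0|>3$, $D(\lambda_0,0)=0$ and $\partial_tD(\lambda_0,0)\ne0$.
\end{lemma}

\section{Resolvent estimates}

In this section $\ep=1/\lambda$ is small, and $a$ is defined by \eqref{amp} with $R(\lambda)$ and with $z,z'\in C_\lambda$. Let $Z=\C\setminus\{0,1\}$. For $\tau\in Z$, the point
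\[
z(\tau,\ep)=\bigl(\lambda\tau u,\ \lambda(1-\tau)u,\ \ep u'\bigr)
\]
lies on $C_\lambda$ if $u+\ep^2u'=1$ and $1/u'+\ep^2/(\tau(1-\tau)u)=1$. These equations have a holomorphic solution $u,u'=1+O(\ep^2)$, locally uniformly in $\tau$. We put
\[
a(\tau,\tau',\ep)=a(\lambda;z(\tau,\ep),z(\tau',\ep)),\qquad \zeta(\tau,\tau')=\Bigl(\frac{\tau'}{\tau},\frac{1-\tau'}{1-\tau}\Bigr).
\]
The map $\zeta$ is birational. Off the three lines
\begin{equation}\label{lines}
\zeta_1=1,\qquad\zeta_2=1,\qquad\zeta_1=\zeta_2
\end{equation}
in $(\C^*)^2$, its inverse $\tau=(1-\zeta_2)/(\zeta_1-\zeta_2)$, $\tau'=\zeta_1\tau$ takes values in $Z^2$. For $n\in\Z^2$, let
\[
Q(n)=\sum_{k\in\Z}q(n_1,n_2,k),\qquad W(n)=\sum_{k\in\Z}q(n_1,n_2,k)^2 .
\]
Each sum runs over the two ends of an edge parallel to $\e_3$.

\begin{lemma}\label{born}
$a(\tau,\tau',\ep)$ is holomorphic near $Z^2\times\{0\}$, and
\[
a(\tau,\tau',\ep)=\hat Q(\zeta)+\ep\Bigl(\frac12\hat W(\zeta)+B_Q(\tau,\tau')\Bigr)+O(\ep^2),\qquad\zeta=\zeta(\tau,\tau').
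\]
Here $B_Q$ depends on $q$ only through $Q$, and $B_{Q(\cdot-m)}=\zeta^mB_Q$ for $m\in\Z^2$. In particular, $a\not\equiv0$ if $q\ne0$.
\end{lemma}

\begin{proof}
For $z=z(\tau,\ep)$, write $\psi_z-R(\lambda)q\psi_z=\psi_z\mu$. The Neumann series gives
\begin{equation}\label{mu}
\mu(x;\tau,\ep)=1+\ep\sum_yq(y)\sum_{k\ge|y-x|}\ep^kH^k(x,y)z^{y-x},
\end{equation}
because $H^k(x,y)=0$ for $k<|y-x|$. Since $|z^d|\le(C/|\ep|)^{|d|}$, each term is holomorphic at $\ep=0$, and the inner sum is bounded by $2(C\|H\|)^{|y-x|}$ when $|\ep|\,\|H\|\le1/2$. Thus $\mu(x;\cdot)$ is holomorphic and of exponential type on a neighborhood of $Z\times\{0\}$ independent of $x$. The formula
\[
a(\tau,\tau',\ep)=\sum_xq(x)\bigl(z(\tau',\ep)/z(\tau,\ep)\bigr)^x\mu(x;\tau',\ep)
\]
proves the holomorphy. Note that $z(\tau',\ep)/z(\tau,\ep)=(\zeta_1,\zeta_2,1)+O(\ep^2)$.

Let $d=y-x$. At $\ep=0$, the inner sum in \eqref{mu} vanishes unless $d_1,d_2\ge0\ge d_3$, and then only $k=|d|$ contributes. In that case $H^k(x,y)$ counts the paths from $x$ to $y$ with steps $\e_1,\e_2,-\e_3$, so the sum equals
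\[
\kappa_\tau(d_1,d_2)=\binom{d_1+d_2}{d_1}\tau^{d_1}(1-\tau)^{d_2}.
\]
If $d_1+d_2>0$, the condition $d_3\le0$ is automatic. Hence the pairs with $(d_1,d_2)\neq0$ enter the coefficient of $\ep$ only through $Q$. If $q_\pm$ are the two values of $q$ over $n$, the remaining pairs contribute
\[
\zeta^n(q_+^2+q_+q_-+q_-^2)=\tfrac12\zeta^n\bigl(Q(n)^2+W(n)\bigr).
\]
The expansion follows with
\[
B_Q=\sum_n\zeta^nQ(n)\Bigl(\tfrac12Q(n)+\sum_{d\in\Z_{\ge0}^2\setminus\{0\}}\kappa_{\tau'}(d)Q(n+d)\Bigr).
\]
If $q\ne0$, then either $Q\ne0$, or $B_Q=0$ and $W\ne0$.
\end{proof}

Next we show that a nonzero potential cannot leave a whole family of plane waves unscattered.

\begin{lemma}\label{nonscat}
Let $n\ge1$, and let $\tau(\sigma)$ be holomorphic near $\sigma=0$ with $\tau(0)\in Z$. Put $\ep=\sigma^n$ and $z=z(\tau(\sigma),\ep)$. If $a(\lambda;w,z)=0$ for all small $\sigma\ne0$ and all $w\in C_\lambda$, then $q=0$.
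\end{lemma}

\begin{proof}
Write $\mu(x,\sigma)$ for the function \eqref{mu}, and let $y=q\psi_z\mu$. As $C_\lambda$ is invariant under $w\mapsto1/w$, the assumption says that $\hat y=0$ on $C_\lambda$. We have $\psi_z(\mu-1)=-(H_0-\lambda)^{-1}y$. By Lemma \ref{division}, $\mu(x,\sigma)$ is therefore bounded uniformly in $x\in V$ on any small circle $|\sigma|=\sigma_0$.

For $|s|=1$, the point $w=(\lambda b,s,\ep b')$ lies on $C_\lambda$ if
\[
b+\ep s+\ep^2b'=1,\qquad 1/b'+\ep/s+\ep^2/b=1 .
\]
Since $\ep^2=(\ep s)(\ep/s)$, there is a solution $b,b'$ which is holomorphic in $(\ep s,\ep/s)$ and equals $1,1$ at the origin. For $d\in\Z^3$ we then have
\[
(zw)^d=\sigma^{-nL(d)}s^{d_2}\beta^d,\qquad L(d)=2d_1+d_2-2d_3,
\]
where $\beta_1,\beta_2,\beta_3$ are holomorphic and nonzero functions of $(\sigma,\sigma^ns,\sigma^n/s)$ near the origin.

Fix $x\in V$ and average the identity
\[
\sum_dq(x+d)\,\mu(x+d,\sigma)\,(zw)^d=0
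\]
over the torus $|\sigma|=\sigma_0$, $|s|=1$. The Laurent series of $\mu\beta^d$ contains only monomials $\sigma^is^j$ with $i\ge n|j|$. So the mean of $\mu(x+d,\sigma)(zw)^d$ vanishes unless $L(d)\ge|d_2|$. It equals $\mu(x,0)=1$ for $d=0$, and it is always bounded by $C^{1+|d|}$ with $C$ independent of $x$. Hence
\begin{equation}\label{volterra}
|q(x)|\le\sum_{d\in\Gamma}C^{1+|d|}|q(x+d)|,\qquad\Gamma=\{d\ne0;\ |\ell(d)|\le1,\ L(d)\ge|d_2|\}.
\end{equation}

Let $d\in\Gamma$. If $L(d)=0$, then $d_2=0$, $d_1=d_3$ and $|2d_1|\le1$, which is impossible. Thus $L(d)\ge1$. It follows that $|d_1-d_3|\le L(d)$ and $|d_1+d_3|\le2L(d)$, so $|d|\le3L(d)$. For $\gamma>0$, the number $M=\sup_x|q(x)|e^{\gamma L(x)}$ is finite, and \eqref{volterra} gives
\[
M\le M\sum_{d\ne0}C^{1+|d|}e^{-\gamma|d|/3}.
\]
For large $\gamma$ the sum is less than $1$, so $M=0$.
\end{proof}

\section{Analytic continuation}

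Let $q_1,q_2$ satisfy the assumption of Theorem \ref{thm2} over $J$. The complex manifold $\X$ is connected, and the energy shell over $J$ is a totally real submanifold of maximal dimension. Hence an identity between meromorphic functions which holds on an open piece of the shell holds on $\X$. By Lemma \ref{born}, if one potential vanishes, so does the other. We may thus assume $q_1,q_2\ne0$. By \eqref{conj},
\begin{equation}\label{modulus}
a_1(\lambda,0;z,z')\,a_1(\lambda,-2\pi i;z',z)=a_2(\lambda,0;z,z')\,a_2(\lambda,-2\pi i;z',z)\quad\text{on }\X .
\end{equation}

\begin{lemma}\label{indep}
The quotient $f=a_1(\lambda,t;z,z')/a_2(\lambda,t;z,z')$ is independent of $t$, and $f(\lambda;z,z')f(\lambda;z',z)=1$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the ring of finite sums $\sum_kt^kh_k(r,rt)$, with $h_k$ holomorphic on $\{|r|<r_0\}\times\C$. It is invariant under translations of $t$, and Taylor expansion in $r$ embeds it in $\C[t][[r]]$. If $0\ne\Phi\in\mathcal R$ has the lowest term $r^n\Phi_n(t)$, then for some $k$
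\[
\Phi(r,c\log r)=r^n\Phi_n(c\log r)+O(r^{n+1}|\log r|^k)\quad\text{as }r\downarrow0 .
\]
Therefore an element of $\mathcal R$ which vanishes for $t=c\log r$, $0<r<r_0$, is zero.

With the notation of Lemma \ref{threshold}, fix $\theta,\theta'$ and put
\[
b_j(r,t)=a_j[G^\flat+tP]\bigl(z(r,\theta),z(r,\theta')\bigr).
\]
Let $b_j^*$ be the same function with $\theta$ and $\theta'$ exchanged. We have $tP=tP|_{r=0}+rt\tilde P$ with $\tilde P$ holomorphic in $r$, and $P|_{r=0}$ has rank at most one. Since a determinant is affine along a rank one direction, \eqref{det} shows that $b_j,b_j^*$ are quotients of elements of $\mathcal R$. For a dense set of $(\theta,\theta')$ none of them is zero, by Lemma \ref{born}.

Put $F=b_1/b_2$ and $F^*=b_1^*/b_2^*$. Equation \eqref{modulus}, together with the same equation for $(z',z)$, says that
\[
F(r,t+i\pi)F^*(r,t-i\pi)=1=F^*(r,t+i\pi)F(r,t-i\pi)
\]
for $t=c\log r$. Clearing denominators, we see that this holds for all $t$. Hence $F(r,t+4\pi i)=F(r,t)$. But $F$ is a formal Laurent series in $r$ whose coefficients are rational functions of $t$, and a periodic rational function is constant. So $F$ is independent of $t$. This proves the first claim on an open piece of the shell, and hence on $\X$. The second claim now follows from \eqref{modulus}.
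\end{proof}

\begin{prop}\label{cocycle}
For $\lambda\in\Lambda$ and $z,z',z''\in C_\lambda$ we have, at $t=0$,
\begin{equation}\label{coc}
a_1(z,z')\,a_1(z',z'')\,a_2(z,z'')=a_2(z,z')\,a_2(z',z'')\,a_1(z,z'').
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma \ref{simple} to $q_1$. For $\lambda$ near $\lambda_0$, the function $D_1(\lambda,\cdot)$ has a simple zero $t_1$. We fix such a $\lambda$, outside the discrete set where some $D_j(\lambda,0)$ vanishes or some $a_j(\lambda;\cdot,\cdot)$ vanishes identically.

Then $a_1$ has at most a simple pole at $t=t_1$, and by Lemma \ref{indep} so does $a_2$. Let $\Pi_j(z,z')$ be the residues, so that $\Pi_1=f\Pi_2$. By the analytic Fredholm theorem, they have finite rank:
\[
\Pi_j(z,z')=\sum_{k=1}^{n_j}\varphi_{jk}(z)\chi_{jk}(z'),
\]
where $(\varphi_{jk})_k$ and $(\chi_{jk})_k$ are linearly independent families of holomorphic functions on $C_\lambda$. Comparing the double poles in \eqref{riccati}, we get
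\[
\Pi_j(z,z')=\int_{\delta_\lambda}\Pi_j(z,w)\Pi_j(w,z')\,\omega(w).
\]
Thus $\bigl(\int_{\delta_\lambda}\chi_{jk}\varphi_{jl}\,\omega\bigr)_{k,l}$ is the identity matrix, and
\[
n_j=\int_{\delta_\lambda}\Pi_j(w,w)\,\omega(w).
\]
By \eqref{trace}, $n_1=1$.

The identity $f(z,z')f(z',z)=1$ shows that $f$ has order zero along the diagonal of $C_\lambda\times C_\lambda$, and that its restriction to the diagonal is the constant $1$ or $-1$. Hence $n_2=\pm n_1$. Since $n_2\ge0$, we conclude that $n_2=1$ and $f(z,z)=1$. Therefore $f=\Pi_1/\Pi_2$ has the form $g(z')/g(z)$. This gives \eqref{coc} for an open set of $\lambda$, and analytic continuation gives it on $\Lambda$.
\end{proof}

\section{Proof of the main theorems}

\subsection{Proof of Theorem \ref{thm2}}

By analytic continuation in $\ep$, the functions $a_j(\tau,\tau',\ep)$ of Section 4 satisfy \eqref{coc}. We put
\[
\mathbf c(q)=\sum_xx\,q(x)^2\Big/\sum_xq(x)^2\in\R^3 .
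\]

\begin{lemma}\label{project}
There is $m\in\Z^2$ such that $Q_1=Q_2(\cdot-m)$, and such that the first two coordinates of $\mathbf c(q_1)-\mathbf c(q_2)$ are $m_1,m_2$.
\end{lemma}

\begin{proof}
\emph{Step 1: the leading terms.} Comparing orders in $\ep$ in \eqref{coc}, we see that $a_1$ and $a_2$ have the same order. By Lemma \ref{born}, either $Q_1,Q_2$ are both nonzero or both are zero. Let $A_j=\hat Q_j$ in the first case and $A_j=\hat W_j$ in the second, and put $F=A_1/A_2$. Choose $\tau_*\in Z$ with $A_j(\zeta(\tau_*,\cdot))\not\equiv0$ for $j=1,2$. The leading term of \eqref{coc} gives
\begin{equation}\label{Fg}
F(\zeta(\tau,\tau'))=g(\tau')/g(\tau),\qquad g=F(\zeta(\tau_*,\cdot)),
\end{equation}
where $g$ is meromorphic on $Z$. Taking $\tau'=\tau$, we get $A_1(\mathbf1)=A_2(\mathbf1)$, where $\mathbf1=(1,1)$. Exchanging $\tau$ and $\tau'$, we get $F(\zeta)F(1/\zeta)=1$.

\emph{Step 2: $F$ is holomorphic at $\mathbf1$.} In the second case this is clear, as $\hat W_2(\mathbf1)>0$. In the first case, suppose that $g(\tau_0)=0$ for some $\tau_0\in Z$. In the ring of holomorphic germs at $(\tau_0,0)$, write $a_j(\tau_*,\tau,\ep)=hN_j$ with $N_1,N_2$ coprime. Then $N_j(\cdot,0)\not\equiv0$ and $N_1(\cdot,0)=gN_2(\cdot,0)$, so $N_1(\tau_0,0)=0$. By Puiseux's theorem, $N_1$ vanishes on a curve $\ep=\sigma^n$, $\tau=\tau(\sigma)$, with $\tau(0)=\tau_0$. On this curve $N_2\ne0$ for small $\sigma\ne0$, by coprimality. Now \eqref{coc} reads
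\[
a_1(\tau_*,\eta,\ep)\,a_1(\eta,\tau,\ep)\,N_2(\tau,\ep)=a_2(\tau_*,\eta,\ep)\,a_2(\eta,\tau,\ep)\,N_1(\tau,\ep).
\]
Hence $a_1(\eta,\tau(\sigma),\sigma^n)=0$ for $\eta$ in an open set. As $C_\lambda$ is connected, Lemma \ref{nonscat} gives $q_1=0$, a contradiction. So $g$ has no zeros, and by exchanging the potentials we see that it has no poles.

By \eqref{Fg}, the divisor of $F$ in $(\C^*)^2$ is supported on the lines \eqref{lines}. Each line is invariant under $\zeta\mapsto1/\zeta$, so $F(\zeta)F(1/\zeta)=1$ forces $F$ to have order zero along it. Thus $F$ is holomorphic on $(\C^*)^2$.

\emph{Step 3: $F$ is a monomial.} Let $m=\nabla F(\mathbf1)\in\C^2$. Differentiating \eqref{Fg} at $\tau'=\tau$, we find
\[
g'(\tau)/g(\tau)=m_1/\tau-m_2/(1-\tau).
\]
So $F=\zeta^m$ near $\mathbf1$, and $A_1(e^{ik})=e^{im\cdot k}A_2(e^{ik})$ for all $k\in\C^2$. Periodicity in $k$ gives $m\in\Z^2$. In the second case this says that $W_1=W_2(\cdot-m)$, and the lemma is proved. In the first case it says that $Q_1=Q_2(\cdot-m)$.

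\emph{Step 4: the next term in the first case.} Let $Y=\hat W_1-\zeta^m\hat W_2$. Since $B_{Q_1}=\zeta^mB_{Q_2}$, Lemma \ref{born} gives
\[
\frac{a_1}{a_2}=\zeta^m\Bigl(1+\ep\frac{Y(\zeta)}{2\hat Q_1(\zeta)}+O(\ep^2)\Bigr).
\]
By the coefficient of $\ep$ in \eqref{coc}, there is a meromorphic function $g_1$ on $Z$ such that
\begin{equation}\label{add}
Y(\zeta)=\hat Q_1(\zeta)\bigl(g_1(\tau')-g_1(\tau)\bigr),\qquad\zeta=\zeta(\tau,\tau').
\end{equation}
In particular $Y(\mathbf1)=0$. We claim that $\nabla Y(\mathbf1)=0$.

If $\hat Q_1(\mathbf1)=0$, the right hand side of \eqref{add} is $O((\tau'-\tau)^2)$ for generic $\tau$. Then $\partial_1Y(\mathbf1)/\tau-\partial_2Y(\mathbf1)/(1-\tau)\equiv0$, which gives the claim. If $\hat Q_1(\mathbf1)\ne0$, differentiation as in Step 3 gives $g_1'=p_1/\tau-p_2/(1-\tau)$ with $p\in\C^2$. Then $Y(e^{ik})=i(p\cdot k)\hat Q_1(e^{ik})$ for all $k$, and periodicity forces $p=0$ and $Y=0$.

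The equations $Y(\mathbf1)=0$ and $\nabla Y(\mathbf1)=0$ mean that $\sum q_1^2=\sum q_2^2$ and $\sum x_iq_1^2=\sum(x_i+m_i)q_2^2$ for $i=1,2$.
\end{proof}

Permutations of the coordinates are automorphisms of the lattice, so Lemma \ref{project} applies to each of the three axes. It follows that $m=\mathbf c(q_1)-\mathbf c(q_2)$ belongs to $\Z^3$, and that $h=q_1-q_2(\cdot-m)$ has sum zero along every line parallel to an axis. In other words, $\hat h(z)=0$ whenever one coordinate of $z$ equals $1$.

Since $0\le\ell(\mathbf c(q_j))\le1$, we have $|\ell(m)|\le1$. So the values of $\ell$ on the support of $h$ lie among three consecutive integers. Hence $s\mapsto\hat h(sz)$ is a power of $s$ times a polynomial of degree at most two. It vanishes at $s=1/z_1,1/z_2,1/z_3$. Thus $\hat h(z)=0$ whenever $z_1,z_2,z_3$ are distinct, and $h=0$. This proves Theorem \ref{thm2}. \qed

\subsection{Proof of Theorem \ref{thm1}}

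Fix $\lambda_1\in I\subset J$. We work in the field of meromorphic germs at $\lambda_1$. Let $\K$ be the subfield generated over $\C$ by $\lambda$ and by the functions $G(x;\cdot)$, $P(x;\cdot)$ together with all their derivatives. Let $\LL$ be generated over $\K$ by the coordinates of $z(\lambda)$ and $z'(\lambda)$. The middle part of the next proof follows the method of Ax \cite{Ax}.

\begin{lemma}\label{generic}
The transcendence degree of $\LL$ over $\K$ is two.
\end{lemma}

\begin{proof}
The degree is at most two, since $z,z'\in C_\lambda$.

\emph{Step 1: neither $z$ nor $z'$ is algebraic over $\K$.} Along the first segment, $z=\lambda w/\alpha(w)$ with $w_j=e^{i(\theta_j+sp_j)}$ and $s=s(\lambda)$. Here $p_1-p_3$ and $p_2-p_3$ are real and linearly independent over $\Q$. We take $s$ as the variable and continue along a path on which $\lambda(s)\notin\T$, ending with the ray $s=-iu$, $u\to+\infty$. On this ray, $\lambda^2=\alpha\alpha^*\sim\text{const}\cdot e^{\Delta u}$, where $\Delta=\max p_j-\min p_j$.

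By Lemma \ref{infinity}, every nonzero element of $\K$ has modulus comparable to $e^{b\Delta u}u^k$ for some $b\in\Q$, $k\in\Z$. On the other hand, $|z_j/z_3|=e^{(p_j-p_3)u}$. In a nontrivial polynomial equation for $z_j/z_3$ over $\K$, two terms must have the same exponential rate, so that $p_j-p_3\in\Q\Delta$. This cannot hold for both $j=1$ and $j=2$. The same argument applies to $z'$.

\emph{Step 2: a relation between differentials.} Suppose that the degree is one. The field $\LL$ is closed under $\partial_\lambda=d/d\lambda$, because $ds/d\lambda=2\lambda/\partial_s(\alpha\alpha^*)$ is a rational function of $z$, and similarly for $z'$. Let $\partial$ be a nonzero derivation of $\LL$ vanishing on $\K$. It is unique up to a factor. The commutator $[\partial_\lambda,\partial]$ also vanishes on $\K$, so it equals $b\partial$ for some $b\in\LL$.

Put $\nu_3=-\nu_1-\nu_2$, and define $\nu'$ likewise for the second segment. The equation of the first line gives $\sum_j\nu_j\partial_\lambda z_j/z_j=0$. Hence $\eta=\sum_j\nu_j\partial z_j/z_j$ satisfies
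\[
\partial_\lambda\eta=\partial\Bigl(\sum_j\nu_j\frac{\partial_\lambda z_j}{z_j}\Bigr)+b\eta=b\eta .
\]
So does $\eta'=\sum_j\nu'_j\partial z'_j/z'_j$. Therefore the germs $\eta,\eta'$ are linearly dependent over $\C$.

Let $\mathcal Y$ be the smooth projective curve over the algebraic closure $\overline\K$ whose function field is a compositum $\LL\overline\K$. By Step 1, $z$ and $z'$ define surjective maps $\mathcal Y\to E_\lambda$. At the punctures $(1:-1:0)$ and $(0:0:1)$, the orders of $(w_1,w_2,w_3)$ are $(0,0,1)$ and $(1,1,0)$. So the nonzero residues of $\sum\nu_jd\log z_j$ on $\mathcal Y$ have the form $\pm k\nu_j$, where $k$ is a ramification index, and every $j$ occurs. The same holds for $z'$. In particular neither differential is zero, and after multiplying $\nu'$ by a nonzero complex number we have
\begin{equation}\label{forms}
\sum_j\nu_j\,d\log z_j=\sum_j\nu_j'\,d\log z_j'\quad\text{on }\mathcal Y .
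\end{equation}

\emph{Step 3: the relation is a point symmetry.} By comparing residues, each $\nu_j$ is a rational multiple of some $\nu'_i$. The ratios of $\nu_1,\nu_2,\nu_3$ are irrational, so after permuting the coordinates of $z'$ we have $\nu'_j=r_j\nu_j$ with $r_j\in\Q$. From $\sum r_j\nu_j=0$ we get $r_1=r_2=r_3$. Replacing $z'$ by $1/z'$ if necessary, we may assume $r_1>0$.

Now \eqref{forms} reads $\nu_1\vartheta_1+\nu_2\vartheta_2=0$, where
\[
\vartheta_j=d\log(z_j/z_3)-r_1\,d\log(z'_j/z'_3).
\]
The residues of $\vartheta_j$ are rational, so they all vanish. An integer multiple of $\vartheta_j$ is thus the logarithmic differential of a function without zeros or poles, and $\vartheta_j=0$. Hence $d\log(z_i/z_j)=r_1\,d\log(z_i'/z_j')$ for all $i,j$.

Take a point of $\mathcal Y$ which $z$ maps to $(1:-1:0)$, with ramification index $k$. The residues show that $z'$ maps it to the same puncture, with index $k'=k/r_1$. At this puncture $w_1+w_2\sim(\lambda^2-1)w_3$, so $d\log(w_1/w_2)$ is regular and nonzero there. Its two pullbacks vanish to the orders $k-1$ and $k'-1$. Hence $k=k'$ and $r_1=1$. So $z_1/z_2$ and $z_1'/z_2'$ are proportional, and they are equal because both take the value $-1$ at our point. The other ratios are treated in the same way. Thus $z'=z$, contrary to the assumption on the segments.
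\end{proof}

Let $q_1,q_2$ be finitely supported. Let $\Phi(\lambda;z,z')$ be the difference of the two sides of \eqref{modulus}, multiplied by $\prod_{j=1,2}D_j(\lambda,0)D_j(\lambda,-2\pi i)$. By \eqref{det}, $\Phi$ is a Laurent polynomial in $z,z'$. Its coefficients are polynomials in the values of $q_1,q_2$ and in finitely many of the $G(x;\lambda)$, $P(x;\lambda)$.

By \eqref{data} and \eqref{conj}, the real-analytic function $\Phi(\lambda;z(\lambda),z'(\lambda))$ vanishes on $I$. By Lemma \ref{generic}, $(z,z')$ is a generic point of the irreducible surface $C_\lambda\times C_\lambda$ over $\K$. Hence $\Phi$ belongs to the ideal of this surface, and so it vanishes on $C_\lambda\times C_\lambda$ for $\lambda$ near $\lambda_1$. This means that $|a_1|=|a_2|$ on an open piece of the energy shell, and Theorem \ref{thm2} applies. \qed

\begin{rem}
If the amplitudes themselves agree in Theorem \ref{thm1} or \ref{thm2}, then $q_1=q_2$. Indeed, $a_1=a_2$ on $\X$; in the case of Theorem \ref{thm1} we apply Lemma \ref{generic} to $D_1D_2(a_1-a_2)$. Lemma \ref{born} gives $Q_1=Q_2$ for each axis, and the end of Section 6.1 applies with $m=0$.
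\end{rem}

\subsection{Proof of Corollary \ref{cor1}}

We count dimensions as in Sontag \cite{So}. Fix two supports with at most $N$ points each. The pairs $(q_1,q_2)$ which have these supports and are not translates form an open subset $\Theta$ of $\R^n$, where $n\le2N$. The function $\Phi(\lambda;z(\lambda),z'(\lambda))$ is real-analytic on $\Theta\times I$. By Section 6.2, its zeros in $I$ are discrete for each point of $\Theta$.

Let $\mathcal Z\subset\Theta\times I^{2N+1}$ be the analytic set on which this function vanishes at all $2N+1$ energies. It is a countable union of analytic submanifolds. Its projection to $\Theta$ has countable fibers, so by the constant rank theorem each of these submanifolds has dimension at most $2N$. Hence the projection of $\mathcal Z$ to $I^{2N+1}$ is a null set. There are only countably many pairs of supports, and the corollary follows. \qed

\section{Examples of non-uniqueness}

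We first take $z'=\rho z$, where $\rho$ is the identity (forward scattering) or one of the six reflections (specular scattering). The symmetry of $T$ gives the reciprocity relation $a(z,z')=a(1/z',1/z)$. The point symmetry $\rho_1z=1/(\rho z)$ is not the identity, and it maps $(z,z')$ to $(1/z',1/z)$. It is induced by an automorphism $\phi$ of $V$, namely a permutation of the coordinates, possibly followed by $x\mapsto\e_1-x$. Hence $q$ and $q\circ\phi$ have the same $|a(\lambda;z,\rho z)|$ for all $\lambda$ and $z$, although in general they are not translates. The five point symmetries which remain undecided are the nontrivial rotations, one of which is backscattering.

Next, a single energy is not enough, even if all directions are used. For the potential with value $b\ne0$ at the origin and zero elsewhere, $a=(b^{-1}+G(0;\lambda))^{-1}$. So two values $b\neq b'$ with $1/b+1/b'=-2\operatorname{Re}G(0;\lambda)$ give the same $|a|$ on all of $\M_\lambda\times\M_\lambda$.

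\appendix

\section{Proof of Lemma \ref{threshold}}

We take $w=(e^{i\xi_1},e^{i\xi_2},1)$ and regard $\alpha$ as a function of $\xi$.

Let $J=(1,3)$. The function $|\alpha(\xi)|$ is even, and it attains its maximum $3$ only at $\xi=0$, where it is real-analytic and has a nondegenerate Hessian. So the equation $|\alpha(\xi)|=3-r^2$ is solved by $\xi=\varrho(r,\theta)(\cos\theta,\sin\theta)$, where $\varrho$ is holomorphic and odd in $r$, is $\pi$-periodic in $\theta$, and has $\partial_r\varrho(0,\theta)>0$. This defines $z(r,\theta)$, with $z(0,\theta)=(1,1,1)$, and
\[
P(x;\lambda)=\frac1{8\pi^2}\int_0^{2\pi}z(r,\theta)^x\,\frac{\varrho\,\partial_r\varrho}{2r}\,d\theta .
\]
This proves 1 and 2. The substitution $\theta\mapsto\theta+\pi$ shows that $P$ is even in $r$, and hence holomorphic in $\lambda$ near $3$. In \eqref{green}, for $\mu$ near $3$, write $P(\mu)=P(\lambda)+(P(\mu)-P(\lambda))$. We obtain $G=G^\flat+P\log(\lambda-3)$ with $G^\flat$ holomorphic and of exponential type, which is 3.

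Let $J=(0,1)$. The function $\alpha$ has the two zeros $\pm(2\pi/3,-2\pi/3)$, and near each of them $\xi\mapsto\alpha(\xi)\in\C\simeq\R^2$ is a real-analytic chart. For small real $\mu$ of either sign we put $\alpha=\mu e^{i\theta}$. Then $z=e^{-i\theta}w$ parametrizes a component of $\M_\mu$ and extends holomorphically in $\mu$. The area element in this chart is $|\mu|\,d\mu\,d\theta$ times a real-analytic function. Hence $P_0(x;\mu)=|\mu|\Psi(x;\mu)$, with $\Psi$ holomorphic and of exponential type near $0$. Thus $P=\lambda\Psi$, which proves 1 and 2. Since $P_0=\pm P$ for $\pm\mu>0$, the same subtraction as above gives
\[
G=G^\flat-P\bigl(\log(-\lambda)+\log\lambda\bigr),\qquad\operatorname{Im}\lambda>0,
\]
with principal branches. Its boundary value on $\lambda>0$ is 3. \qed

\section{Proof of Lemma \ref{simple}}

\subsection{A bound state}

We first show, by the argument of Damanik, Hundertmark, Killip and Simon \cite{DHKS}, that $H$ has spectrum outside $[-3,3]$. Otherwise, using conjugation by $(-1)^{\ell}$, we would have $3-H_0\pm q\ge0$. Then
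\[
|\langle\varphi,q\chi\rangle|^2\le\langle\varphi,(3-H_0)\varphi\rangle\,\langle\chi,(3-H_0)\chi\rangle
\]
for real, finitely supported $\varphi,\chi$. Let $\varphi$ be the indicator of one vertex. Let $\chi(x)$ be $1$ for $|x|\le n$, be $2-\log|x|/\log n$ for $n\le|x|\le n^2$, and be $0$ beyond. The last factor is the sum of the squared differences of $\chi$ over the edges, which is $O(1/\log n)$. Letting $n\to\infty$, we would get $q=0$.

Since $q$ is compact, the top or the bottom of the spectrum of $H$ is therefore an eigenvalue $\lambda_0$ with $|\lambda_0|>3$. Let $\varsigma=\operatorname{sgn}\lambda_0$. By the Perron--Frobenius theorem, $\lambda_0$ is simple and has an eigenfunction $u$ with $\varsigma^{\ell(x)}u(x)>0$. Put $y=qu$, so that $u=(\lambda_0-H_0)^{-1}y$. At $\lambda_0$, the kernels of $1+vGv'$ and of its transpose are spanned by $vu$ and $v'u$. Hence $D(\lambda_0,0)=0$, and $\partial_tD(\lambda_0,0)$ is a nonzero multiple of
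\begin{equation}\label{yPy}
\langle y,Py\rangle=\int_{\delta_{\lambda_0}}\Omega,\qquad\Omega=\hat y(z)\hat y(1/z)\,\omega .
\end{equation}
We have to show that this integral is not zero.

\subsection{The integral over the real oval}

Let $O$ be the set of $z\in C_{\lambda_0}$ with $\varsigma z_j>0$ for all $j$. In logarithmic coordinates on $\{w_1,w_2>0,\ w_3=1\}$, it is a level curve of the proper, strictly convex function $\alpha\alpha^*$. So it is a closed curve, and it is one component of the real locus of $E_{\lambda_0}$.

Let $z\in C_\mu$ with $\varsigma z_j>0$ and $|\mu|<|\lambda_0|$. The Neumann series for $(\lambda_0-H_0)^{-1}\psi_z$ converges absolutely, and gives
\[
0<\langle u,\psi_z\rangle=\hat y(z)/(\lambda_0-\mu).
\]
Letting $\mu\to\lambda_0$, we get $\varsigma\hat y\ge0$ on $O$.

If $\hat y$ vanished on $O$, it would vanish on $C_{\lambda_0}$, and $u$ would decay super-exponentially by Lemma \ref{division}. But the values of $u$ at the neighbors of a vertex $x$ have a common sign, so the eigenvalue equation bounds each of them by $C|u(x)|$. This gives $|u(x)|\ge C^{-1-|x|}$, a contradiction. Since $O$ is invariant under $z\mapsto1/z$ and $\omega$ has no zeros, we conclude that $\int_O\Omega\ne0$.

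\subsection{Comparison of the cycles}

The punctures are real and do not lie on $O$, so the real locus of $E_{\lambda_0}$ has two components. Thus $E_{\lambda_0}\simeq\C/(\Z+i\kappa\Z)$ with $\kappa>0$ and the usual conjugation, and $O$ is a horizontal circle. The group $H_1(C_{\lambda_0};\Z)$ is generated by $O$, a vertical circle, and small circles around the punctures. Conjugation reverses all these generators except $O$. Hence there is an integer $n$ such that
\begin{equation}\label{realpart}
\operatorname{Re}\int_{\delta_{\lambda_0}}\vartheta=n\int_O\vartheta
\end{equation}
for every real holomorphic differential $\vartheta$ on $C_{\lambda_0}$. As $\Omega$ is real, it remains to prove $n\ne0$.

For large $\lambda$,
\[
G(0;\lambda)=\frac1{4\pi^2}\int\frac{\lambda\,d\xi_1d\xi_2}{\alpha\alpha^*-\lambda^2}.
\]
With $w=(bs,s,1)$ we have
\[
\alpha\alpha^*=1+(1+b)(1+1/b)+s(1+b)+(1+1/b)/s .
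\]
We move the torus of integration to $|b|=2$, $|s|=1$. The integrand has exactly one pole in $|s|<1$, and taking its residue gives $G(0;\lambda)=2\pi i\int_{\beta_\lambda}\omega$ for a closed cycle $\beta_\lambda$. This identity continues to $\Lambda$. Since $G(0;\lambda_0)$ is real and nonzero, $\int_{\beta_{\lambda_0}}\omega$ is purely imaginary and nonzero.

Suppose that $n=0$. By \eqref{realpart}, $\int_{\delta_{\lambda_0}}\omega$ is purely imaginary too. The periods of $\omega$ identify $H_1(E_{\lambda_0};\Z)$ with a lattice in $\C$, so $\delta_{\lambda_0}$ is a rational multiple of $\beta_{\lambda_0}$ in the homology of $E_{\lambda_0}$. This relation persists throughout $\Lambda$, and gives $P(0;\lambda)=\text{const}\cdot G(0;\lambda)$. The constant is not zero, because $P(0;\lambda)>0$ on $J$. By Lemma \ref{threshold}, $\log r$ would then be meromorphic at $r=0$, which is false. Hence $n\ne0$, and \eqref{yPy} does not vanish. \qed

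\end{document}
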